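\documentclass[12pt,twoside]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Def}{\mathrm{Def}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\title{Coheirs, cancellation and the Ellis groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Assume $G$ is a group definable in a model $M$ and $M\prec^* N$. Malinowski and Newelski showed that if the minimal left ideals of $S_{ext,G}(N)$ are groups, then the Ellis groups of $S_{ext,G}(M)$ embed as closed subgroups into those of $S_{ext,G}(N)$. We give a short proof of this theorem in its general form, for algebras of subsets of groups $G\leq H$. The proof uses neither weak heirs nor a lifting of minimal ideals, and $G$ need not be elementary in $H$. As a result, the theorem holds for every elementary extension $M\prec N$.
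\end{abstract}

\section*{Introduction}

Let $G=G(M)$ be a group $0$-definable in a structure $M$. The ultrafilters on the algebra of externally definable subsets of $G$ form a compact semigroup $S_{ext,G}(M)$. Its minimal left ideals split into pairwise isomorphic groups, the Ellis groups. The study of how these groups depend on $M$ goes back to Newelski \cite{ne1,ne2}. For groups definable over $\mathbb{Q}_p$ or over an o-minimal expansion of the reals they are independent of the model \cite{yz}. Much less is known for arbitrary theories.

The general comparison results concern $*$-elementary extensions $M\prec^* N$, that is, extensions which stay elementary after the externally definable sets of $M$ are named and suitably interpreted in $N$. Newelski \cite[Theorem 4.1]{ne2} showed that if $S_{ext,G}(N)$ has just one minimal left ideal, then the Ellis groups over $M$ are quotients of subgroups of the Ellis groups over $N$. Our subject is the dual result, which is the main theorem of Malinowski and Newelski \cite[Theorems 3.6 and 3.9]{mn}: if the minimal left ideals of $S_{ext,G}(N)$ are groups, then the Ellis groups over $M$ embed into the Ellis groups over $N$ as closed subgroups. They prove it for algebras $\A$ and $\B$ of subsets of groups $G\prec H$.

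The proof in \cite{mn}, the only one we know of, has three stages. First, weak heirs are constructed and used to lift a minimal left ideal $I$ of $S(\A)$ to a minimal left ideal $K$ of $S(\B)$ that restricts onto $I$. Second, $I$ is shown to be a group, using this lift and weak coheirs. Third, $I$ is mapped to $K$ by taking the coheir and multiplying by the identity $v$ of $K$. The first two stages ensure that the restriction of $v$ has an inverse in $I$, and this inverse shows that the map is injective.

We keep the map from the third stage and remove the first two stages. The point is that the restriction of $v$ does not have to lie in $I$, since \emph{every} element of a compact left-continuous semigroup can be cancelled on the right on a minimal left ideal. So any $K$ will do, and $I$ is a group because it embeds into one. The two identities we need occur in \cite{mn}, as consequences of Proposition 2.9, Corollary 2.11 and Lemma 3.7 there. We get both by evaluating at the identity element. This method of checking identities is standard (see \cite[Section 2]{mal}), and the cancellation property is classical (compare \cite[Theorem 2.11]{hs}).

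Section 1 sets up the notation, and Section 2 contains the whole proof. No result of \cite{mn} is used. Since the proof does not need $G\prec H$, we can show in Section 3 that $M\prec^* N$ may be weakened to $M\prec N$.

\section{Preliminaries}

Groups are discrete. A $G$-flow is a compact Hausdorff space with an action of $G$ by homeomorphisms, and a \emph{$G$-map} is a continuous equivariant function between $G$-flows. A semigroup $S$ with a topology is left-continuous if $x\mapsto xa$ is continuous for each $a\in S$. The notation $I\triangleleft_m S$ means that $I$ is a minimal left ideal of $S$, and $J(I)$ is the set of idempotents in $I$.

\begin{fact}[\cite{ellis}]\label{ellis}
Let $S$ be a compact Hausdorff left-continuous semigroup. Then $S$ has minimal left ideals, and they are closed. Each $I\triangleleft_m S$ is the disjoint union of the sets $uI$, $u\in J(I)$, and $uI$ is a group with identity $u$.
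\end{fact}

The groups $uI$ are the \emph{Ellis groups} of $S$.

A \emph{$G$-algebra} is an algebra $\A$ of subsets of $G$ invariant under left translations. Its Stone space $S(\A)$ is a $G$-flow, with $gp=\{gA:A\in p\}$. The principal ultrafilter of $g\in G$ is denoted by $\hat g$. Following \cite{ne4}, for $q\in S(\A)$ and $A\in\A$ put
$$d_qA=\{g\in G: g^{-1}A\in q\},$$
and call $\A$ \emph{$d$-closed} if all these sets belong to $\A$.

\begin{fact}[{\cite[Proposition 2.4]{ne4}}]\label{semigroup}
If $\A$ is $d$-closed, then the formula
$$p*q=\{A\in\A: d_qA\in p\}$$
makes $S(\A)$ a compact left-continuous semigroup. As a flow and as a semigroup, it is isomorphic to the Ellis semigroup of the flow $S(\A)$.
\end{fact}

The formula gives $\hat g*q=gq$. Hence $\hat e*q=q$, and by associativity every right translation $p\mapsto p*q$ is a $G$-map. The orbit $G\hat e=\{\hat g:g\in G\}$ is dense in $S(\A)$, which gives the following.

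\begin{remark}\label{dense}
Two $G$-maps from $S(\A)$ to a $G$-flow are equal if they agree at $\hat e$.
\end{remark}

{\bf The combinatorial set-up} Let $G$ be a subgroup of $H$, let $\A$ be a $d$-closed $G$-algebra and let $\B$ be a $d$-closed $H$-algebra. We make two assumptions.
\begin{itemize}
\item[(A)] $B\cap G\in\A$ for every $B\in\B$.
\item[(B)] There is a Boolean homomorphism $\A\to\B$, $A\mapsto A^{\#}$, such that $(gA)^{\#}=gA^{\#}$ for all $g\in G$ and $A\in\A$.
\end{itemize}
The set-up of \cite{mn} is a special case. There $G\prec H$, the sets $A\in\A$ are definable in $G$, the set $A^{\#}\in\B$ is defined in $H$ by the same formula as $A$, and $\A=\{B\cap G:B\in\B\}$.

We view $S(\B)$ as a $G$-flow. The Boolean homomorphisms $B\mapsto B\cap G$ and $A\mapsto A^{\#}$ commute with left translation by elements of $G$. So their Stone duals
$$j:S(\A)\to S(\B),\qquad j(p)=\{B\in\B:B\cap G\in p\},$$
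$$r:S(\B)\to S(\A),\qquad r(q)=\{A\in\A:A^{\#}\in q\},$$
are $G$-maps. Also $j(\hat e)=\hat e$. In \cite{mn} these are the coheir extension and the restriction.

\section{Transfer from $S(\A)$ to $S(\B)$: the Ellis groups}

In this section $G,H,\A,\B$ are as in the combinatorial set-up.

\begin{theorem}\label{main}
Assume $K\triangleleft_m S(\B)$ is a group, with identity $v$. Then every $I\triangleleft_m S(\A)$ is a group, and the function
$$\varphi(p)=j(p)*v$$
maps $I$ isomorphically and homeomorphically onto a closed subgroup of $K$.

In particular, if all minimal left ideals of $S(\B)$ are groups, then each Ellis group of $S(\A)$ is isomorphic to a closed subgroup of each Ellis group of $S(\B)$.
\end{theorem}

We first recall the cancellation property.

\begin{lemma}\label{cancel}
Let $S$ be a compact Hausdorff left-continuous semigroup, $I\triangleleft_m S$ and $a\in S$. Then $p\mapsto pa$ is injective on $I$.
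\end{lemma}
\begin{proof}
Take any $t\in I$. Then $at\in I$, so by Fact \ref{ellis} there are $u\in J(I)$ and $b\in uI$ with $atb=u$. By minimality $Iu=I$, so $pu=p$ for all $p\in I$. Thus $p=(pa)tb$ for all $p\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $\varphi:S(\A)\to S(\B)$ is a $G$-map with $\varphi(\hat e)=v$, and its values lie in the left ideal $K$. For all $p,q\in S(\A)$ we have
\begin{align}
\varphi(p*q)&=\varphi(p)*\varphi(q),\label{hom}\\
r(\varphi(p))&=p*r(v).\label{res}
\end{align}
Indeed, for fixed $q$ each of the four sides is a $G$-map in the variable $p$, being composed of $\varphi$, $r$ and right translations. By Remark \ref{dense} it suffices to check the case $p=\hat e$. Then (\ref{hom}) reads $\varphi(q)=v*\varphi(q)$, which holds because $v$ is the identity of $K$, and (\ref{res}) reads $r(v)=r(v)$.

By (\ref{res}) and Lemma \ref{cancel}, $\varphi$ is injective on $I$. So by (\ref{hom}) it embeds the semigroup $I$ into the group $K$. Therefore $I$ has only one idempotent, and by Fact \ref{ellis} it is a group. Finally, $I$ is compact and $\varphi$ is continuous, so the subgroup $\varphi[I]$ is closed and $\varphi:I\to\varphi[I]$ is a homeomorphism.
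\end{proof}

The proof of (\ref{res}) works for an arbitrary element $v$ of $S(\B)$. So part of the conclusion holds with no assumption on the minimal left ideals.

\begin{remark}\label{flow}
For all $I\triangleleft_m S(\A)$, $K\triangleleft_m S(\B)$ and $v\in K$, the function $p\mapsto j(p)*v$ is an injective $G$-map from $I$ to $K$.
\end{remark}

\section{The model theoretic set-up}

Let $M\prec N$ be small elementary submodels of a monster model $\M$ in a language $L$. Let $G(x)$ be an $L$-formula defining a group, and put $G=G(M)$ and $H=G(N)$. For a formula $\theta(x)$ with parameters in $\M$, we write $\theta(G)$ and $\theta(H)$ for the sets of its solutions in $G$ and in $H$. The sets $\theta(G)$ form the $G$-algebra $\A=\Def_{ext,G}(M)$, and the sets $\theta(H)$ form the $H$-algebra $\B=\Def_{ext,G}(N)$. Both algebras are $d$-closed \cite[Lemma 1.2]{ne2}. Their Stone spaces are $S_{ext,G}(M)$ and $S_{ext,G}(N)$.

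Condition (A) holds because $\theta(H)\cap G=\theta(G)$. If $M\prec^* N$, then (B) holds too: take for $A^{\#}$ the interpretation in $N$ of the predicate naming $A$. So the model theoretic theorem of \cite{mn} is already an instance of Theorem \ref{main}. The next lemma is needed only for the passage to arbitrary elementary extensions.

\begin{lemma}\label{sharp}
Condition (B) holds whenever $M\prec N$.
\end{lemma}
\begin{proof}
Choose a small, possibly infinite, tuple $\bar c$ in $\M$ such that every $A\in\A$ equals $\theta(G)$ for some $L(M\bar c)$-formula $\theta(x)$. This property depends only on $tp(\bar c/M)$. A type over a model has an heir over any larger set \cite[Chapter 11]{poizat}, so we may assume that $tp(\bar c/N)$ is an heir of $tp(\bar c/M)$. This means that every $L(M\bar c)$-formula with a solution in $N$ has a solution in $M$.

For $A=\theta(G)$, where $\theta$ is an $L(M\bar c)$-formula, put $A^{\#}=\theta(H)\in\B$. This is well defined. Indeed, if $\theta'$ is another such formula with $\theta(G)=\theta'(G)$, then $G(x)\wedge\neg(\theta(x)\leftrightarrow\theta'(x))$ has no solution in $M$, hence none in $N$. The function $A\mapsto A^{\#}$ respects the Boolean operations, since they are given by the connectives. For $g\in G$, the $L(M\bar c)$-formula $\theta(g^{-1}x)$ defines $gA$ in $G$ and $gA^{\#}$ in $H$, so $(gA)^{\#}=gA^{\#}$.
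\end{proof}

Theorem \ref{main} and Lemma \ref{sharp} together give our final result.

\begin{theorem}\label{models}
Assume $M\prec N$ and some minimal left ideal $K$ of $S_{ext,G}(N)$ is a group. Then all minimal left ideals of $S_{ext,G}(M)$ are groups, and the Ellis groups of $S_{ext,G}(M)$ are isomorphic and homeomorphic to closed subgroups of the Ellis group $K$ of $S_{ext,G}(N)$.
\end{theorem}

\end{document}
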